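\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mf}{{\mathcal{M}\!f}}
\newcommand{\cN}{{\sf N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\red}{\xrightarrow{\mathcal G}}

\title{Marked bases without the lexicographic order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J$ be an arbitrary monomial ideal in a polynomial ring $P$ over a
commutative ring. Ceria, Mora and Roggero proved that reduction by a set
of polynomials marked on the star set of $J$ is noetherian, and that the
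terms outside $J$ form a basis of the quotient by these polynomials
exactly when all non-multiplicative prolongations reduce to zero.

We give a short, self-contained proof of this theorem, in which the
lexicographic estimates on multipliers disappear. Noetherianity follows
by cancelling a variable from a cycle. The criterion follows by induction
on the index of a variable, in a lemma that needs neither head terms nor
reduction. We also recover the scheme structure of the marked family.
The last section compares the argument with earlier ones.
\end{abstract}

\maketitle

\section{Introduction.}

Let $A$ be a commutative ring, $J$ a monomial ideal of
$P:=A[x_1,\dots,x_n]$, and $\cN(J)$ the set of terms outside $J$. The
paper \cite{CMR} of Ceria, Mora and Roggero is devoted to the following
question.

\medskip
\noindent{\bf Problem:} \emph{Describe the family $\Mf(J)$ of the
homogeneous ideals $I$ for which $P=I\oplus\langle\cN(J)\rangle$ as an
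$A$-module.}
\medskip

Their answer extends the one given for strongly stable ideals in
\cite{CR,BCLR}. They attach to $J$ a possibly infinite set of generators
$\cF(J)$, the \emph{star set}, and consider sets $\cG=\{f_\tau\}$ of
polynomials marked on it. Their main theorem
\cite[Theorems 5.8 and 5.11]{CMR} has two parts:
\begin{itemize}
\item[I)] reduction by the multiplicative multiples of $\cG$ is
noetherian, and these multiples span a complement $W$ of
$\langle\cN(J)\rangle$;
\item[II)] $(\cG)\in\Mf(J)$ if and only if $x_if_\tau$ reduces to $0$
whenever $x_i>\min(\tau)$.
\end{itemize}

The proof in \cite{CMR} tracks, in the lexicographic order, the
multipliers $\eta$ of the polynomials $f_\tau\eta$ used in a reduction.
It needs a descent lemma, a bound on all the multipliers in a reduction,
and separate lexicographic arguments for spanning, independence,
termination and the criterion. The later treatments known to us
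\cite{BCR,ABRS,CMR2} keep or axiomatize this descent.

None of this tracking is needed. We replace it by two observations.
\begin{itemize}
\item If rewriting could lead from a term back to itself, the smallest
variable in the cycle would divide every multiplier, and cancelling it
would give a cycle of lower degree (Lemma \ref{cycle}). Part I) is then
a statement about a unitriangular matrix.
\item If $x_i$ is not multiplicative for $\tau$, then every
multiplicative variable of $\tau$ is smaller than $x_i$. So the identity
$x_i(f_\tau\eta)=\eta(x_if_\tau)$ proves $x_iW\subseteq W$ by induction
on $i$ (Lemma \ref{ideal}). This gives part II).
\end{itemize}

After the notation (section \ref{Notat}), the whole proof is contained
in sections \ref{Star} and \ref{Red}. It quotes no result on marked or
involutive bases and puts no restriction on $A$ or $J$. Sections
\ref{Janet} and \ref{Fun} are not used in it. They translate the theorem
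into Janet's language and derive the representability of the marked
family. Section \ref{Hist} discusses earlier work.

\section{Notation.}\label{Notat}

The variables are ordered by $x_1<\dots<x_n$. For a term $t\neq1$, the
smallest variable dividing $t$ is $\min(t)$, and we put $\min(1):=x_n$.
A variable $x_i$ is \emph{multiplicative} for $t$ if $x_i\le\min(t)$.

We write $\supp(h)$ for the set of terms occurring in a polynomial $h$.
For $S\subseteq P$, we denote by $\langle S\rangle$ its $A$-span, by
$(S)$ the ideal it generates, and by $S_s$ the set of its homogeneous
elements of degree $s$. The monomial ideal $J$ is fixed throughout, and
$\cN:=\cN(J)$.

Every term has a unique expression $t=y_1y_2\cdots y_d$ as a product of
variables $y_1\ge y_2\ge\dots\ge y_d$. We call $y_1\cdots y_e$, for
$0\le e\le d$, the \emph{initial segments} of $t$. Thus $\tau$ is an
initial segment of $\tau\eta$ if and only if all the variables of $\eta$
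are multiplicative for $\tau$.

\section{Star set and star decomposition.}\label{Star}

\begin{definition}
The \emph{star set} $\cF(J)$ consists of the terms of $J$ having no
proper initial segment in $J$.
\end{definition}

The proper initial segments of $\tau\ne1$ are $\tau/\min(\tau)$ and some
of its divisors. So a term $\tau\ne1$ of $J$ lies in $\cF(J)$ exactly
when $\tau/\min(\tau)\in\cN$, which is the definition in \cite{CMR}.

\begin{lemma}\label{star}
Every term $t\in J$ factors in exactly one way as $t=\tau\eta$ with
$\tau\in\cF(J)$ and all the variables of $\eta$ multiplicative for
$\tau$.
\end{lemma}

\begin{proof}
The conditions say that $\tau$ is the shortest initial segment of $t$
lying in $J$.
\end{proof}

We write $t=\tau*\eta$ for this \emph{star decomposition}. Since $\eta$
collects the last letters of $t$,
\begin{equation}\label{cancel}
t=\tau*\eta,\quad \eta\neq1,\quad x=\min(t)
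\quad\Longrightarrow\quad
x\mid\eta\ \text{ and }\ \frac tx=\tau*\frac\eta x .
\end{equation}

\begin{example}
For $J=(xy)\subset A[x,y]$, $x<y$, we have $\cF(J)=\{xy^k: k\ge1\}$.
Reading $x^3y^2$ as $yyxxx$, we first enter $J$ at $yyx$. Hence
$x^3y^2=xy^2*x^2$.
\end{example}

\section{Marked sets and reduction process.}\label{Red}

\begin{definition}
An $\cF(J)$-\emph{marked set} is a family
$\cG=\{f_\tau:\tau\in\cF(J)\}$ of homogeneous polynomials with
$f_\tau-\tau\in\langle\cN\rangle$. It is a \emph{marked basis} if
$(\cG)\in\Mf(J)$. We put
\[
\cG^{(s)}:=\{f_\tau\eta:\ \tau*\eta\in J_s\},\qquad
W:=\bigoplus_{s\ge0}\langle\cG^{(s)}\rangle\subseteq(\cG).
\]
\end{definition}

\begin{definition}
A \emph{reduction step} replaces $h$ by $h-cf_\tau\eta$, where the term
$\tau*\eta$ occurs in $h$ with coefficient $c\ne0$. We write
$h\red_*g$ if $g\in\langle\cN\rangle$ and $g$ is obtained from $h$ by
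finitely many steps, possibly none. The reduction is \emph{noetherian}
if, for each $h$, the lengths of the sequences of steps starting at $h$
are bounded.
\end{definition}

To record which terms a step can create, we draw an arrow
\[
\tau*\eta\ \rightsquigarrow\ \nu\eta
\]
from each term $\tau*\eta$ of $J$, for every $\nu\in\cN$ with
$\deg\nu=\deg\tau$. Arrows preserve the degree.

\begin{lemma}\label{cycle}
There is no cycle
$t_0\rightsquigarrow t_1\rightsquigarrow\dots\rightsquigarrow t_r=t_0$
with $r\ge1$.
\end{lemma}

\begin{proof}
Take a cycle whose terms have least degree, and write
$t_k=\tau_k*\eta_k$ and $t_{k+1}=\nu_k\eta_k$. No $\eta_k$ equals $1$,
because $t_{k+1}\in J$ and $\nu_k\notin J$. Let $x$ be the smallest
variable occurring in the cycle. If $x\mid t_k$, then $x\mid\eta_k$ by
\eqref{cancel}, and so $x\mid t_{k+1}$. Going around the cycle, $x$
divides every $t_k$ and every $\eta_k$. By \eqref{cancel} again,
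\[
t_k/x=\tau_k*(\eta_k/x)\ \rightsquigarrow\ \nu_k(\eta_k/x)=t_{k+1}/x,
\]
which is a cycle of lower degree.
\end{proof}

The second lemma concerns arbitrary polynomials.

\begin{lemma}\label{ideal}
Let $(f_\lambda)$ be a family in $P$, let $c_\lambda\in\{1,\dots,n\}$,
and put $U:=\sum_\lambda A[x_1,\dots,x_{c_\lambda}]\,f_\lambda$. If
$x_if_\lambda\in U$ whenever $i>c_\lambda$, then $U$ is the ideal
generated by the $f_\lambda$.
\end{lemma}

\begin{proof}
It suffices to show that $x_iU\subseteq U$ for all $i$, and we use
induction on $i$. Let $p\in A[x_1,\dots,x_{c_\lambda}]$. If
$i\le c_\lambda$, then $x_ipf_\lambda\in U$ by definition. If
$i>c_\lambda$, then $p$ involves only variables smaller than $x_i$, so
$pU\subseteq U$ by induction, and
$x_ipf_\lambda=p\,(x_if_\lambda)\in U$.
\end{proof}

We can now prove the theorem, in the form that combines Theorem 5.8,
Corollary 5.9 and Theorem 5.11 of \cite{CMR}.

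\begin{theorem}[Ceria--Mora--Roggero]\label{main}
Let $A$ be any commutative ring, $J\subseteq P$ any monomial ideal, and
$\cG$ an $\cF(J)$-marked set.
\begin{enumerate}
\item The reduction is noetherian, and
$P_s=\langle\cG^{(s)}\rangle\oplus\langle\cN_s\rangle$ for every $s$.
Moreover, $h\red_*g$ if and only if $g\in\langle\cN\rangle$ and
$h-g\in W$.
\item The following are equivalent:
\begin{itemize}
\item[a)] $(\cG)\in\Mf(J)$;
\item[b)] $(\cG)=W$, that is, $(\cG)_s=\langle\cG^{(s)}\rangle$ for
every $s$;
\item[c)] $h\red_*g$ whenever $g\in\langle\cN\rangle$ and
$h-g\in(\cG)$;
\item[d)] $h\red_*0$ for every $h\in(\cG)$;
\item[e)] $x_if_\tau\red_*0$ for every $\tau\in\cF(J)$ and
$x_i>\min(\tau)$.
\end{itemize}
\item Every $I\in\Mf(J)$ is generated by exactly one $\cF(J)$-marked
set.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Each degree contains finitely many terms and, by Lemma \ref{cycle},
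no cycle. So we can list all the terms as $t_1,t_2,\dots$, degree by
degree, in such a way that every arrow points to an earlier term. Put
$b_k:=t_k$ if $t_k\in\cN$, and $b_k:=f_\tau\eta$ if $t_k=\tau*\eta$.
Then
\[
b_k=t_k+(\text{a combination of earlier terms of the same degree}).
\]
Hence the $b_k$ of degree $s$, namely the elements of $\cG^{(s)}$ and of
$\cN_s$, form a basis of $P_s$.

A step $h\mapsto h-cb_k$ deletes $t_k$ and otherwise affects only
earlier terms. It therefore lowers the natural number
$\sum_{t_l\in\supp(h)}2^l$, which proves noetherianity. A sequence of
steps from $h$ that cannot be continued ends at some
$g\in\langle\cN\rangle$ with $h-g\in W$. Since
$P=W\oplus\langle\cN\rangle$, there is only one such $g$.

(2) Since $P=W\oplus\langle\cN\rangle$, every ideal $I\supseteq W$
equals $W\oplus(I\cap\langle\cN\rangle)$. Thus
\begin{equation}\label{compl}
\text{for }I\supseteq W:\qquad
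P=I\oplus\langle\cN\rangle\iff I=W .
\end{equation}
This gives a) $\Leftrightarrow$ b). By (1), b) implies c), and clearly
c) $\Rightarrow$ d) $\Rightarrow$ e). Finally, e) says that
$x_if_\tau\in W$ for $x_i>\min(\tau)$. As
$W=\sum_\tau A[x_1,\dots,\min(\tau)]f_\tau$, Lemma \ref{ideal} gives b).

(3) We have $P_s=I_s\oplus\langle\cN_s\rangle$ for every $s$, so $I$
contains exactly one $\cF(J)$-marked set $\cG$. For this set,
$W\subseteq(\cG)\subseteq I$, and \eqref{compl} gives $I=W=(\cG)$.
\end{proof}

\begin{remark}
The formulation by $S$-polynomials in \cite{CMR} follows at once. Let
$x_i>\min(\tau)$ and $x_i\tau=\tau'*\eta$. Then $x_i\nmid\eta$, since
otherwise $\tau=\tau'*(\eta/x_i)$ would force $\tau'=\tau$ and
$\eta=x_i$, which is not multiplicative for $\tau$. So
$x_if_\tau-f_{\tau'}\eta$ is the $S$-polynomial of $f_\tau$ and
$f_{\tau'}$, and it is congruent to $x_if_\tau$ modulo $W$. Hence the
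condition that all $S$-polynomials reduce to $0$ follows from d) and
implies e).
\end{remark}

\begin{example}
Let $J=(x)\subset A[x,y]$, $x<y$. The star set $\{xy^k:k\ge0\}$ is
infinite, and a marked set consists of polynomials
$f_k=xy^k-c_ky^{k+1}$. Since $yf_k=f_{k+1}+(c_{k+1}-c_k)y^{k+2}$, it is
a marked basis exactly when all the $c_k$ agree. Therefore
$\Mf(J)=\{(x-cy):c\in A\}$.
\end{example}

\section{Stably complete systems and quasi stable ideals.}\label{Janet}

In \cite{CMR} the reduction is defined through Janet's offsprings, for a
stably complete set of terms. We check that this is the reduction of
section \ref{Red}, so that Theorem \ref{main} loses no generality.

\begin{definition}
Let $M$ be a set of terms and $x^\alpha\in M$. The variable $x_j$ is
\emph{Janet multiplicative} for $x^\alpha$ if no $x^\beta\in M$
satisfies
\begin{equation}\label{janet}
\beta_j>\alpha_j\quad\text{and}\quad\beta_l=\alpha_l\ \text{ for all }l>j.
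\end{equation}
The \emph{offspring} of $x^\alpha$ is the set of its multiples by terms
in these variables. The set $M$ is \emph{complete} if every product of
an element of $M$ by a variable lies in some offspring. It is
\emph{stably complete} if, in addition, the Janet multiplicative
variables of each $\tau\in M$ are exactly the $x_j\le\min(\tau)$.
\end{definition}

\begin{proposition}[{\cite[Theorem 4.2]{CMR}}]
The star set is the only stably complete set generating $J$. In
particular, the offspring of $\tau\in\cF(J)$ consists of the terms
$\tau*\eta$.
\end{proposition}

\begin{proof}
Let $\tau=x^\alpha\in\cF(J)$ and
$u:=x_j^{\alpha_j}\cdots x_n^{\alpha_n}$. Condition \eqref{janet} means
that $x_ju$ is an initial segment of $x^\beta$. If $x_j\le\min(\tau)$,
then $u=\tau\in J$, so no $x^\beta\in\cF(J)$ satisfies it. If
$x_j>\min(\tau)$, then $u$ is a proper initial segment of $\tau$, so
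$u\notin J$. Both $u$ and $x_ju$ are initial segments of $x_j\tau$, so
the shortest initial segment of $x_j\tau$ lying in $J$ is an element of
$\cF(J)$ satisfying \eqref{janet}. Thus the two notions of
multiplicative variable agree on $\cF(J)$. By Lemma \ref{star}, $\cF(J)$
generates $J$ and is complete.

Conversely, let $M$ be stably complete with $(M)=J$. By Lemma
\ref{ideal}, applied to the terms of $M$, the offsprings span $J$. So
each $\sigma\in\cF(J)$ has an initial segment in $M\subseteq J$, which
can only be $\sigma$. Hence $\cF(J)\subseteq M$. If some
$\tau=\sigma*\eta$ with $\eta\ne1$ belonged to $M$, the largest variable
of $\eta$ would be at most $\min(\sigma)$ but not Janet multiplicative
for $\sigma$. Hence $M=\cF(J)$.
\end{proof}

The ideal $J$ is \emph{quasi stable} if, for each term $\tau\in J$ and
each $x_j>\min(\tau)$, we have $x_j^e\tau/\min(\tau)\in J$ for some
$e\geq0$.

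\begin{proposition}[{\cite[Proposition 4.7]{CMR}}; see also \cite{S}]
\label{finite}
The star set is finite, and so is a Pommaret basis of $J$, if and only
if $J$ is quasi stable.
\end{proposition}

\begin{proof}
If the condition fails for $\tau$ and $x_j$, then $x_j^e\tau\in\cF(J)$
for every $e$. Conversely, let $J\ne P$ be quasi stable. By Dickson's
lemma $J$ is generated by finitely many terms, so it suffices to show
that each term $\gamma\in J$ has finitely many multiples
$\tau=\gamma\sigma$ in $\cF(J)$. Choose $e$ with
$x_j^e\gamma/\min(\gamma)\in J$ for all $x_j>\min(\gamma)$. As
$\tau/\min(\tau)\notin J$, the variable $\min(\tau)$ does not divide
$\sigma$. So it equals $\min(\gamma)$, all the variables of $\sigma$ are
larger, and $\sigma\gamma/\min(\gamma)\notin J$. Hence each variable
dividing $\sigma$ has exponent less than $e$.
\end{proof}

\section{Marked families, schemes and functors.}\label{Fun}

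Keep the terms of $J$ fixed and write $\underline{\mathbf{Mf}}_J(A)$ for
the family $\Mf(J)$ over $A$. Given a ring homomorphism $A\to B$, the
decomposition $P=I\oplus\langle\cN\rangle$ persists after tensoring with
$B$. So $I\otimes_AB$ is identified with the ideal generated by $I$ in
$B[x_1,\dots,x_n]$, and $\underline{\mathbf{Mf}}_J$ is a functor.

Let $C$ be a set of indeterminates $C_{\tau,\nu}$, one for each pair
$\tau\in\cF(J)$, $\nu\in\cN$ of equal degree. Let $\cG$ be the marked
set over $\ZZ[C]$ given by $f_\tau:=\tau-\sum_\nu C_{\tau,\nu}\,\nu$.
For $x_i>\min(\tau)$ let $x_if_\tau\red_*g_{\tau,i}$, and let
$\mathcal R\subseteq\ZZ[C]$ be the set of coefficients of all the
$g_{\tau,i}$.

\begin{theorem}\label{repr}
For every monomial ideal $J$, the functor $\underline{\mathbf{Mf}}_J$ is
represented by $\operatorname{Spec}\ZZ[C]/(\mathcal R)$. If $J$ is quasi
stable, then $C$ and $\mathcal R$ are finite.
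\end{theorem}

\begin{proof}
The map $\phi\mapsto\phi(\cG)$ is a bijection from the homomorphisms
$\ZZ[C]\to A$ to the $\cF(J)$-marked sets over $A$. Each $\phi$ sends
$\cG^{(s)}$ to $\phi(\cG)^{(s)}$ and $\langle\cN\rangle$ into
$\langle\cN\rangle$. By Theorem \ref{main}(1), $x_i\phi(f_\tau)$
therefore reduces to $\phi(g_{\tau,i})$. By Theorem \ref{main}(2),
$\phi(\cG)$ is a marked basis exactly when $\phi$ vanishes on
$\mathcal R$. By Theorem \ref{main}(3), $\phi\mapsto(\phi(\cG))$ is then
a bijection
\[
\operatorname{Hom}(\ZZ[C]/(\mathcal R),A)\longrightarrow
\underline{\mathbf{Mf}}_J(A),
\]
and it commutes with extension of scalars. The last assertion follows
from Proposition \ref{finite}.
\end{proof}

\section{Historical notes.}\label{Hist}

Multiplicative variables and the test by non-multiplicative
prolongations go back to Janet \cite{J}. Gerdt and Blinkov \cite{GB}
developed the test for general involutive divisions, with head terms
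chosen by a term-ordering. For stable ideals, Lemma \ref{star} is the
canonical decomposition of Eliahou and Kervaire \cite{EK}. The star set
of an arbitrary monomial ideal and the statement of Theorem \ref{main}
are due to Ceria, Mora and Roggero \cite{CMR}. Theorem \ref{repr} is
stated in \cite[section 6]{CMR} for quasi stable ideals, and its
derivation follows the method of Lella and Roggero \cite{LR}.

Reeves and Sturmfels \cite{RS} showed that unrestricted reduction by
marked polynomials terminates only when the marking comes from a
term-ordering. Restricted reductions that avoid this obstacle were
introduced for strongly stable ideals in \cite{R,CR,BCLR}. The closest
precedent we know for Lemma \ref{cycle} is \cite[Theorem 10]{R}, where a
different reduction is shown to terminate, for strongly stable $J$, by
minimizing first a degree and then a variable. For the reduction
considered here, \cite[Lemma 16]{R} excludes cycles by ordering the
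multipliers. Termination and directness are obtained from lexicographic
descent in \cite{CMR}, in the affine setting of \cite{BCR}, and for
modules in \cite{ABRS}. In \cite{CMR2} the descent becomes a hypothesis
on an abstract reduction structure. Bertone and Bovero \cite{BB} have
recently studied the same Problem over a field by means of border bases,
with different marked sets, reductions and criteria.

Lemma \ref{cycle} is about as short as the lexicographic descent lemma
that it replaces, and the main saving comes from Lemma \ref{ideal}. To
prove the criterion, \cite{CMR} first shows that every multiplier in the
reduction of $x_if_\tau$ is lexicographically smaller than $x_i$, and
then takes a lexicographically least $\epsilon$ with
$f_\tau\epsilon\notin W$. Lemma \ref{ideal} needs neither step. Its
inductive hypothesis applies to the whole of $W$, so it does not matter
how $x_if_\tau$ is expressed as an element of $W$.

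Sums of modules over the nested rings $A[x_1,\dots,x_c]$ are classical,
as is induction along this chain of rings; see Amasaki's Weierstrass
bases \cite{Am} and Seiler's work on Pommaret bases \cite{S}. We have
not found Lemma \ref{ideal} used for marked bases, but so elementary a
statement may well be known in another language.

\end{document}
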